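\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}
\newcommand{\G}{\ensuremath{\mathrm{G}_2}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\hk}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Spectral Morse indices of closed $\mathrm{G}_2$-orbifolds}
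\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Mayther defined spectral invariants $\mu_3$ and $\mu_4$ of torsion-free \G-structures by regularising the Morse indices of the Hitchin functionals, and evaluated them on flat orbifolds. This paper evaluates them on every closed manifold and orbifold: $\mu_3=-1+2b^1-b^2$ and $\mu_4=2+b^2-b^3$. The indices are shown to be independent of the metric used to turn the Hessians into operators, and to extend to integer-valued functions of arbitrary \G-structures. A formula for $\mu_4$ is also obtained for nearly parallel \G-structures. There it is no longer topological, and it satisfies a sharp inequality which characterises the round $7$-sphere.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented $7$-orbifold with real Betti numbers $b^p$. A \G\ $3$-form on $M$ is a $3$-form $\phi$ which, at each point of each chart, equals
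\begin{equation}\label{phi0}
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}
\end{equation}
in some oriented coframe. It determines a metric $g$ and a \G\ $4$-form $\psi=*\phi$, and is called torsion-free when $\phi$ and $\psi$ are closed. The volume of $g$ can be regarded as a functional $\mathcal H_3$ on the \G\ $3$-forms in a fixed de Rham class, or as a functional $\mathcal H_4$ on the \G\ $4$-forms in a fixed class. Hitchin \cite{H1,H2} showed that in both cases the critical points are the torsion-free structures. The second variations in the directions $\dd\beta$ and $\dd\omega$ are $\frac13\langle P_3\beta,\beta\rangle$ and $\frac14\langle P_4\omega,\omega\rangle$, where
\[
P_3=\dd^*I\dd\ \text{ on }\Om^2,\qquad P_4=\dd^*J\dd\ \text{ on }\Om^3,\qquad
I=\tfrac43\pi_1+\pi_7-\pi_{27},\qquad J=\tfrac34\pi_1+\pi_7-\pi_{27},
\]
and the $\pi_q$ are the type projections recalled in \S\ref{prelim}.

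Both operators have infinitely many negative eigenvalues. For a symmetric operator $P$ with a complete system of smooth eigensections, put
\[
\mu_P(s)=\sum_{\tau<0}|\tau|^{-s}\qquad(\operatorname{Re}s\gg0),
\]
where $\tau$ runs over the negative eigenvalues with multiplicity. If $\mu_P$ continues meromorphically and is regular at $0$, its \emph{spectral Morse index} is $\Ind(P)=\mu_P(0)$. Mayther \cite{M} introduced the invariants $\mu_3=\Ind(P_3)$ and $\mu_4=\Ind(P_4)$ and proved that they are smooth, real-valued functions on the moduli space of torsion-free \G-structures. Using Fourier analysis, he computed them on Joyce orbifolds, that is, on flat quotients $\Gamma\backslash\mathbb T^7$. Their computation on Joyce manifolds was left open, and no value at a non-flat metric seems to have been known. Our first result removes the flatness hypothesis.

\begin{Thm}[See Theorem \ref{mu3} and Corollary \ref{mu4tf}]\label{A}
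For every torsion-free \G-structure on a closed, connected, oriented $7$-orbifold,
\[
\mu_3=-1+2b^1-b^2\qquad\text{and}\qquad\mu_4=2+b^2-b^3.
\]
In particular, $\mu_3$ and $\mu_4$ are integers, are constant on the entire moduli space, and depend only on the homotopy type of $M$.
\end{Thm}

Thus the invariants are computable on Joyce manifolds, as was hoped in \cite{M}. On the other hand, for holonomy \G\ they carry exactly the same information as $(b^2,b^3)$. Unlike the $\bar\nu$-invariant of Crowley--Goette--Nordstr\"om \cite{CGN}, they never separate components of the moduli space.

The formula for $\mu_4$ is a special case of a more general one. Suppose that
\begin{equation}\label{np}
\dd\phi=\la\psi\quad\text{and}\quad\dd\psi=0\qquad\text{for a constant }\la\geqslant0.
\end{equation}
(The sign of $\la$ can be changed by replacing $\phi$ with $-\phi$ and reversing the orientation.) When $\la>0$, the structure is called nearly parallel, and $\alpha=\phi/\la$ is a critical point of $\mathcal H_4(\dd\alpha)-\frac\la8\int_M\alpha\wedge\dd\alpha$. This is the Lagrange function of a constrained problem of Hitchin \cite{H2}. Its Hessian is $\frac14P_4$, where from now on
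\[
P_4=\dd^*J\dd-\la*\dd .
\]
Define three non-negative integers:
\begin{itemize}
\item $a$ is the dimension of the Lie algebra of vector fields preserving $\phi$;
\item $k$ is the dimension of the space of functions $f$ of mean zero with $\Delta f=\frac7{16}\la^2f$;
\item $\iota=\sum_{-\la\leqslant c<0}\dim N_c$, where $N_c=\{\gamma\in\Om^3_{27}\mid *\dd\gamma=c\gamma\}$.
\end{itemize}

\begin{Thm}[See Theorem \ref{mu4} and Corollary \ref{rigid}]\label{B}
For every solution of \eqref{np} on $M$, the index $\mu_4=\Ind(P_4)$ exists and
\[
\mu_4=2-b^1+b^2-b^3+a+k-\iota .
\]
If $\la>0$ and $M$ is a manifold, then $\mu_4\leqslant31+b^2-b^3$, with equality if and only if $(M,g)$ is a round sphere.
\end{Thm}

In particular $\mu_4$ distinguishes the round and the squashed structures on $S^7$, so the topological invariance in Theorem \ref{A} does not survive for $\la>0$.

A classical Morse index is an integer, and by Sylvester's law it does not depend on the inner product used to diagonalise the Hessian. Neither property is automatic after regularisation. Both hold here, and integrality requires no differential equation at all.

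\begin{Thm}[See Theorems \ref{inertia} and \ref{integral}]\label{C}
\leavevmode
\begin{enumerate}
\item The indices in Theorems \ref{A} and \ref{B} are unchanged if the Hessians are diagonalised using the $L^2$ inner product of any Riemannian metric on $M$, or of any fibre metric on $\Lambda^2$, respectively $\Lambda^3$.
\item For every \G\ $3$-form on $M$, with arbitrary torsion, $\Ind(\Delta+2\dd^*I\dd)$ and $\Ind(\Delta+2\dd^*J\dd)$ are integers. They equal $\mu_3$ and $\mu_4$ in the torsion-free case. Both operators have zero spectral flow along every smooth path of \G\ $3$-forms with torsion-free endpoints.
\end{enumerate}
\end{Thm}

The proofs do not compute the spectra. Instead, the negative spectrum of each Hessian is written as an integer combination of the spectra of Laplace-type operators, whose heat traces have no constant term in odd dimensions. This parity principle is classical. Its consequences for operators of even order on manifolds are due to Gilkey \cite{G2} and Savin--Sternin \cite{SS}, and the orbifold versions needed here are proved below. Decompositions of form spectra under \G\ holonomy have been used to study one-loop determinants \cite{dB,ACSST} and by Stern \cite{St}. For $\la>0$, the spaces $N_c$ occur in the deformation theory of Alexandrov--Semmelmann \cite{AS}. Sol\'e-Farr\'e \cite{SF} decomposed the second variation with respect to an indefinite pairing and defined a finite `Hitchin index', with which $\iota$ should be compared.

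\section{Preliminaries}\label{prelim}

\subsection{Orbifolds}
We use the conventions of \cite[\S2]{M}. Since $M$ is oriented, its charts have the form $\Gamma\backslash\widetilde U$ with $\Gamma$ a finite group of matrices of determinant $1$. Local identities, integration by parts, elliptic theory and the Hodge decomposition hold as on manifolds \cite{Ba}. Write $\Lambda^p=\Lambda^pT^*M$, write $\Om^p$ for its smooth sections, and let $\Pi$ denote the $L^2$-projection onto coexact forms. The kernel of $\Pi$ is the space of closed forms.

Let $\Delta_p$ be the Hodge Laplacian on $\Om^p$ and let $\zeta_p(s)=\sum\sigma^{-s}$, summed over its positive eigenvalues. Since $\dd$ maps coexact $p$-forms isomorphically onto exact $(p+1)$-forms, a number $\sigma>0$ has multiplicity
\begin{equation}\label{coexact}
\sum_{i=0}^p(-1)^{p-i}\dim\ker(\Delta_i-\sigma)
\end{equation}
as an eigenvalue of $\Delta$ on each of these two spaces.

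\subsection{Type-decomposition}
The facts in this subsection can be found in \cite{Br,H1,J2}. A \G\ $3$-form gives orthogonal splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, where
\begin{gather*}
\Lambda^2_7=\{X\hk\phi\}=\{\beta\mid\beta\wedge\phi=2*\beta\},\qquad
\Lambda^2_{14}=\{\beta\mid\beta\wedge\psi=0\}=\{\beta\mid\beta\wedge\phi=-*\beta\},\\
\Lambda^3_1=\R\phi,\qquad\Lambda^3_7=\{X\hk\psi\},\qquad
\Lambda^3_{27}=\{\gamma\mid\gamma\wedge\phi=0,\ \gamma\wedge\psi=0\}.
\end{gather*}
The splitting of $\Lambda^4$ is obtained by applying $*$, and $\pi_q$ denotes the projection onto the summand of rank $q$. Identify vectors with covectors, and define $\times$ by $g(X\times Y,Z)=\phi(X,Y,Z)$. Then
\begin{equation}\label{alg}
*(\xi\wedge\phi)=-\xi\hk\psi,\qquad
(\pi_1+\pi_7)*\big(\xi\wedge(X\hk\psi)\big)=\tfrac47g(\xi,X)\phi+\tfrac12(\xi\times X)\hk\psi .
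\end{equation}
As \G\ is transitive on orthonormal pairs, it is enough to check these in \eqref{phi0} with $\xi=e_1$ and $X=e_1,e_2$.

The maps $\phi\mapsto\psi$ and $\psi\mapsto\phi$ have derivatives $*I$ and $*J$. They commute with orientation-preserving diffeomorphisms, so for every vector field $X$
\begin{equation}\label{nat}
*I\mathcal L_X\phi=\mathcal L_X\psi\qquad\text{and}\qquad *J\mathcal L_X\psi=\mathcal L_X\phi .
\end{equation}
If $\phi$ is torsion-free, then $\Delta$ commutes with each $\pi_q$ and with the map $X\mapsto X\hk\phi$.

\subsection{Nearly parallel structures}
Solutions of \eqref{np} satisfy \cite{FKMS,AS}
\begin{equation}\label{nabla}
\nabla_X\psi=-\tfrac\la4X\wedge\phi\qquad\text{and}\qquad\operatorname{Ric}=\tfrac38\la^2g .
\end{equation}
Hence, in an orthonormal frame,
\begin{equation}\label{lie}
\dd(X\hk\psi)=\mathcal L_X\psi=-\tfrac\la4X\wedge\phi+\sum_ie^i\wedge(\nabla_{e_i}X\hk\psi).
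\end{equation}
If $\Delta f=\sigma f$, then Bochner's formula gives the Lichnerowicz identity
\begin{equation}\label{lich}
\big\|\nabla^2f+\tfrac\sigma7fg\big\|^2=\tfrac67\sigma\big(\sigma-\tfrac7{16}\la^2\big)\|f\|^2 .
\end{equation}
Thus every positive eigenvalue of $\Delta_0$ is at least $\frac7{16}\la^2$. Bochner's method also shows that $b^1=0$ when $\la>0$. When $\la=0$, it shows that Killing fields and harmonic $1$-forms are parallel. Parallel fields then preserve $\psi$ by \eqref{lie}, so $a=b^1$.

\section{Spectral Morse indices of differential operators in odd dimensions}\label{analysis}

In this section $M$ may be any closed, oriented Riemannian orbifold of odd dimension $n$. Operators act on sections of an orbifold vector bundle with a fibre metric. Principal symbols are normalised so that $\Delta$ has symbol $|\xi|^2$.

\begin{Lem}\label{parity}
Let $H$ be a self-adjoint differential operator of order $r>0$ with positive definite principal symbol, and let $B$ be any differential operator. Then, as $t\downarrow0$,
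\[
\Tr(Be^{-tH})\sim\sum_{j\geqslant-n-\ord B,\ j\text{ odd}}c_j\,t^{j/r}.
\]
The expansion is locally uniform in smooth families. In particular, it has no constant term.
\end{Lem}

\begin{proof}
We follow parities through the standard construction of the heat kernel (\cite{Gr}, \cite[Ch.~1]{G1}; see \cite{K} for orbifolds). Trivialise the bundle over a chart $\Gamma\backslash\widetilde U$. Let $\sum_{l\leqslant r}h_l(x,\xi)$ be the full symbol of $H$, where $h_l$ is a homogeneous polynomial of degree $l$ in $\xi$. The heat parametrix has symbol $\sum_{j\geqslant0}w_j(t,x,\xi)$, where $w_0=e^{-th_r}$ and, for $j\geqslant1$,
\[
(\partial_t+h_r)w_j=-\sum_{\substack{i<j\\ r-l+|\alpha|+i=j}}\frac1{\alpha!}\,\partial_\xi^\alpha h_l\,D_x^\alpha w_i,\qquad w_j|_{t=0}=0 .
\]
For $t>0$ each $w_j$ is a Schwartz function of $\xi$. Positivity forces $r$ to be even. So induction on $j$ gives $w_j(\rho^{-r}t,x,\rho\xi)=\rho^{-j}w_j(t,x,\xi)$ for every real $\rho\ne0$, including $\rho=-1$. Putting $\eps=t^{1/r}$ and taking Fourier transforms, the kernel associated with $w_j$ has the form
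\begin{equation}\label{kernel}
\eps^{j-n}\kappa_j\Big(x,\frac{x-y}\eps\Big),\qquad\kappa_j(x,-z)=(-1)^j\kappa_j(x,z),
\end{equation}
with $\kappa_j$ smooth in $x$ and Schwartz in $z$. An $x$-derivative of \eqref{kernel} is a sum of two kernels of the same form, with indices $j$ and $j-1$. Applying $B$ therefore gives a series of kernels \eqref{kernel} with $j\geqslant-\ord B$.

Average the local parametrices over $\Gamma$ and patch them with a partition of unity. By Duhamel's principle, sufficiently long partial sums approximate the heat kernel to any prescribed order in $t$, in any prescribed $C^l$-norm, locally uniformly in parameters. Up to an error of arbitrarily high order, $\Tr(Be^{-tH})$ is thus a finite sum of terms
\[
\eps^{j-n}\int F\Big(x,\frac{\gamma x-x}\eps\Big)\,\dd x,\qquad
F(x,z)=\frac{\chi(x)}{|\Gamma|}\tr\big(\gamma^{-1}\kappa_j(\gamma x,z)\big),
\]
where $\gamma\in\Gamma$ and $\chi$ is a cut-off function.

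Write $x=u+\eps v$ with $u\in\ker(\gamma-1)$ and $v\in\operatorname{im}(\gamma-1)$. The latter space has even dimension $q$, since $\gamma$ has finite order and determinant $1$. The term above becomes
\[
\eps^{j-n+q}\Phi(\eps),\qquad\Phi(\eps)=\iint F\big(u+\eps v,(\gamma-1)v\big)\,\dd u\,\dd v .
\]
As $\gamma-1$ is invertible on its image, $\Phi$ is smooth on all of $\R$. The substitution $v\mapsto-v$ shows that $\Phi(-\eps)=(-1)^j\Phi(\eps)$. Hence every exponent of $\eps$ in the expansion of this term is congruent to $2j-n+q$ modulo $2$, and so is odd.
\end{proof}

Suppose that $\sigma_i\to+\infty$ are real numbers and that $\sum e^{-t\sigma_i}$ has an expansion in powers of $t^{1/r}$ with constant term $c_0$. By the Mellin transform, $\sum_{\sigma_i>0}\sigma_i^{-s}$ continues meromorphically, is regular at $0$, and satisfies
\begin{equation}\label{mellin}
\sum_{\sigma_i>0}\sigma_i^{-s}\Big|_{s=0}=c_0-\#\{i\mid\sigma_i\leqslant0\}.
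\end{equation}
In particular, Lemma \ref{parity} gives
\begin{equation}\label{zeta0}
\zeta_p(0)=-b^p .
\end{equation}

The next result, which for manifolds goes back to \cite{G2}, is needed only in \S\ref{indep}. The spectral flow of a path of operators is the net number of eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$.

\begin{Prop}\label{flow}
Let $A_u$, $u\in[0,1]$, be a smooth path of elliptic differential operators of even order $m>0$, self-adjoint for a smooth path of metrics. Then each $\Ind(A_u)$ exists, and $\Ind(A_0)-\Ind(A_1)$ is the spectral flow of the path. If $\dim\ker A_u$ is constant, then $\Ind(A_0)=\Ind(A_1)$.
\end{Prop}

\begin{proof}
After conjugating by bundle automorphisms, we may assume that the $L^2$ inner product is fixed. For $A=A_u$ one has $2\mu_A=\zeta_A-\eta_A$, where
\[
\zeta_A(s)=\frac1{\Gamma(\frac s2)}\int_0^\infty t^{\frac s2-1}\big(\Tr e^{-tA^2}-\dim\ker A\big)\dd t,\qquad
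\eta_A(s)=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{\frac{s-1}2}\Tr\big(Ae^{-tA^2}\big)\dd t .
\]
By Lemma \ref{parity}, these functions are meromorphic, with poles only at points $-j/m$ and $-1-j/m$ with $j$ odd. Since $m$ is even, $\mu_A$ is regular at every integer.

Suppose first that all $A_u$ are invertible. Then $\zeta_{A_u}(0)=0$ by \eqref{mellin}. The variation formula \cite[\S2]{APS} reads
\[
\partial_u\eta_{A_u}(s)=\frac{-s}{\Gamma(\frac{s+1}2)}\int_0^\infty t^{\frac{s-1}2}\Tr\big(\dot A_ue^{-tA_u^2}\big)\dd t .
\]
By Lemma \ref{parity} the trace has no term in $t^{-1/2}$, so the integral is regular at $s=0$. Hence $\Ind(A_u)$ is constant.

In general, for $\delta>0$ let $n_\delta(A)$ be the number of eigenvalues in $[-\delta,0)$, and put $Z(s)=\sum_{\tau<-2\delta}|\tau|^{-s}$. Then
\[
\sum_{\tau<-2\delta}|\tau+\delta|^{-s}=Z(s)+\sum_{l\geqslant1}\binom{-s}l(-\delta)^lZ(s+l).
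\]
The series converges uniformly near $s=0$. Each of its terms vanishes at $0$, because $Z$ is regular at the integers. Therefore $\Ind(A+\delta)=\Ind(A)-n_\delta(A)$.

Divide $[0,1]$ into intervals on each of which $A_u+\delta$ is invertible for some fixed $\delta>0$. On such an interval $\Ind(A_u)-n_\delta(A_u)$ is constant by the first case, while the decrease of $n_\delta(A_u)$ is the spectral flow. If $\dim\ker A_u$ is constant, then so is $n_\delta(A_u)$, by continuity of the eigenvalues.
\end{proof}

\section{$\mu_3$: the index of $\mathcal H_3$ on an arbitrary orbifold}

\begin{Thm}\label{mu3}
Let $\phi$ be torsion-free. Then $\mu_{P_3}=\zeta_2-2\zeta_1+\zeta_0$. Consequently $\mu_3=-1+2b^1-b^2$.
\end{Thm}

\begin{proof}
The operator $P_3$ annihilates closed forms. It also annihilates $\Om^2_7$, because $*I\dd(X\hk\phi)=\mathcal L_X\psi$ is closed by \eqref{nat}.

For $\sigma>0$, let $U_\sigma$ and $V_\sigma$ be the $\sigma$-eigenspaces of $\Delta$ in $\Om^2_7$ and in $\dd^*\Om^3$. A closed form $\beta\in\Om^2_7$ is harmonic, since $2*\beta=\beta\wedge\phi$. Hence $\Pi\colon U_\sigma\to V_\sigma$ is injective, and $P_3$ vanishes on its image. Since $\pi_7V_\sigma\subseteq U_\sigma$, the orthogonal complement of this image in $V_\sigma$ is $V_\sigma\cap\Om^2_{14}$. For $\beta$ in the complement,
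\[
\dd\beta\wedge\psi=0\qquad\text{and}\qquad\dd\beta\wedge\phi=-\dd*\beta=0 .
\]
So $\dd\beta\in\Om^3_{27}$ and $P_3\beta=-\dd^*\dd\beta=-\sigma\beta$. This diagonalises $P_3$, in agreement with \cite[\S4]{M}.

The multiplicity of $-\sigma$ is therefore $\dim V_\sigma-\dim U_\sigma$. The first term is given by \eqref{coexact} with $p=2$, and the second is $\dim\ker(\Delta_1-\sigma)$. This proves the formula for $\mu_{P_3}$, and \eqref{zeta0} gives its value at $0$.
\end{proof}

\section{$\mu_4$: the index at torsion-free and nearly parallel structures}\label{four}

Throughout this section $\phi$ satisfies \eqref{np}. The operator $C=*\dd$ on $\Om^3$ is formally self-adjoint, with $C^2=\dd^*\dd$, and
\[
P_4=C(JC-\la).
\]
The coexact $3$-forms are densely spanned by the finite-dimensional eigenspaces $V_c=\ker(C-c)$, $c\ne0$. Set $V_0=0$.

We split off the forms of type $27$ by means of a Dirac-type operator, in the spirit of Foscolo's treatment of nearly K\"ahler manifolds \cite{F}. For a function $f$ and a vector field $X$, write $\curl X=\sum_ie_i\times\nabla_{e_i}X$ and define
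\[
\jmath(f,X)=f\phi+X\hk\psi,\qquad
\D(f,X)=\big(\dv X+\la f,\ -\nabla f+\curl X-\tfrac\la2X\big).
\]

\begin{Lem}\label{key}
The operator $\D$ is formally self-adjoint, $\D^2$ has principal symbol $|\xi|^2$, and
\begin{equation}\label{inter}
C\jmath(f,X)=\jmath\D(f,X)-\dd(X\hk\phi).
\end{equation}
Moreover, $P_4$ annihilates $Z=\ker\dd+\Om^3_7\subset\Om^3$, and
\begin{equation}\label{scalar}
P_4(f\phi)\equiv\big(\Delta f-\tfrac{\la^2}4f\big)\phi\pmod Z,\qquad
\pi_1P_4(f\phi)=\tfrac47\big(\Delta f-\tfrac7{16}\la^2f\big)\phi .
\end{equation}
\end{Lem}

\begin{proof}
Put $\omega=X\hk\psi$. By \eqref{alg} and \eqref{lie},
\begin{equation}\label{comp}
C(f\phi)=\la f\phi-\nabla f\hk\psi,\qquad
\pi_1C\omega=\tfrac47(\dv X)\phi,\qquad
\pi_7C\omega=\big(\tfrac12\curl X+\tfrac\la4X\big)\hk\psi .
\end{equation}
Since $C$ is formally self-adjoint, the last identity shows that $\curl$ is too, and hence so is $\D$. The leading part of $\D$ is given by $(f,X)\mapsto(g(\xi,X),-f\xi+\xi\times X)$. This map squares to $-|\xi|^2$, so $\D^2$ is of Laplace type.

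By \eqref{nat} and Cartan's formula,
\[
JC\omega=\mathcal L_X\phi=\dd(X\hk\phi)+\la\omega .
\]
Thus $P_4\omega=0$, and clearly $P_4$ annihilates closed forms. Substituting $J=-1+\frac74\pi_1+2\pi_7$ gives
\[
C\omega=\tfrac74\pi_1C\omega+2\pi_7C\omega-\la\omega-\dd(X\hk\phi).
\]
Together with \eqref{comp}, this is \eqref{inter}. Finally, the first identity in \eqref{comp} gives $P_4(f\phi)=C\jmath(-\frac\la4f,-\nabla f)$. The two formulae in \eqref{scalar} now follow from \eqref{inter} and \eqref{comp} respectively.
\end{proof}

Let $T=\Pi\jmath$ and $K=\ker T$. Then \eqref{inter} gives $CT=T\D$. In particular, $K$ is invariant under $\D$.

\begin{Lem}\label{K}
If $(f,X)\in K$, then $\Delta f=\frac7{16}\la^2f$. Moreover $\dim K=a+\dim\ker(\Delta_0-\frac7{16}\la^2)$.
\end{Lem}

\begin{proof}
A pair $(f,X)$ lies in $K$ exactly when $f\phi+X\hk\psi$ is closed. In that case $f\phi\in Z$, so $P_4(f\phi)=0$, and \eqref{scalar} gives the equation for $f$. The resulting map $K\to\ker(\Delta_0-\frac7{16}\la^2)$ has kernel $\{(0,X)\mid\mathcal L_X\psi=0\}$, of dimension $a$.

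It remains to prove surjectivity, so let $\Delta f=\frac7{16}\la^2f$. If $\la=0$, then $f$ is constant and $(f,0)\in K$. If $\la>0$, then $\nabla^2f=-\frac{\la^2}{16}fg$ by \eqref{lich}, and \eqref{lie} gives
\[
\dd(\nabla f\hk\psi)=-\tfrac\la4\dd f\wedge\phi-\tfrac{\la^2}4f\psi=-\tfrac\la4\dd(f\phi).
\]
Hence $(f,\frac4\la\nabla f)\in K$.
\end{proof}

\begin{Prop}\label{spec}
Write $U_c=\ker(\D-c)$.
\begin{enumerate}
\item For $c\ne0$ there is an orthogonal decomposition $V_c=TU_c\oplus N_c$.
\item The operator $P_4$ has a complete system of smooth eigenforms. Its negative eigenspaces are spanned by the spaces $N_c$ with $c(c+\la)>0$, on which $P_4=-c(c+\la)$, together with $\phi$ if $\la>0$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Since $CT=T\D$ and $C$ is injective on coexact forms, $TU_{c'}\subseteq V_{c'}$ for every $c'\in\R$. So a form $\gamma\in V_c$ is orthogonal to $TU_c$ if and only if it is orthogonal to every $TU_{c'}$. As $\gamma$ is coexact, this means that it is orthogonal to every $\jmath U_{c'}$. These spaces densely span $\Om^3_1\oplus\Om^3_7$, because $\D$ is elliptic and self-adjoint. The condition is therefore $\gamma\in\Om^3_{27}$.

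(2) For $\gamma\in N_c$ one has $JC\gamma=-c\gamma$, so $P_4\gamma=-c(c+\la)\gamma$. Also $P_4\phi=-\frac{\la^2}4\phi$. Now let $\Delta f=\sigma f$ with $\sigma>0$ and $f\neq0$. Then $\tau=\sigma-\frac{\la^2}4$ is positive by \eqref{lich}. By \eqref{scalar}, the form $\omega_f=\tau^{-1}P_4(f\phi)$ is congruent to $f\phi$ modulo $Z$. Hence $P_4\omega_f=\tau\omega_f$.

Consider the closed span in $L^2$ of $Z$, $\phi$, the forms $\omega_f$ and the spaces $N_c$. It contains $\ker\dd+\Om^3_1+\Om^3_7$, hence the image of $T$, and hence every $V_c$ by (1). So it is the whole space, and the negative eigenspaces are as stated.
\end{proof}

When $\la=0$, part (1) shows that the $N_c$ with $c\ne0$ densely span $\dd^*\Om^4\cap\Om^3_{27}$. On this space $P_4=-\Delta$, and we recover the description of the negative spectrum in \cite[\S5]{M}.

\begin{Thm}\label{mu4}
The index $\mu_4=\Ind(P_4)$ exists and equals $2-b^1+b^2-b^3+a+k-\iota$.
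\end{Thm}

\begin{proof}
Let $\Theta(t)=\sum_{c\ne0}\dim N_c\,e^{-tc(c+\la)}$. By Proposition \ref{spec}(1),
\[
\dim N_c=\dim V_c-\dim U_c+\dim(K\cap U_c)\qquad(c\ne0),
\]
and the right-hand side vanishes for $c=0$. As $K$ is finite-dimensional and $\D$-invariant, $K=\bigoplus_c(K\cap U_c)$.

The operator $\Delta_3+\la C$ acts on $V_c$ as $c(c+\la)$, and on closed forms as $\Delta_3$. Using \eqref{coexact} to remove the exact forms, we obtain
\begin{equation}\label{theta}
\Theta(t)=\Tr e^{-t(\Delta_3+\la C)}-b^3-\sum_{p=0}^2(-1)^p\big(\Tr e^{-t\Delta_p}-b^p\big)
-\Tr e^{-t(\D^2+\la\D)}+\Tr\big(e^{-t(\D^2+\la\D)}|_K\big).
\end{equation}
Lemma \ref{parity} applies to every trace here except the last, which is a finite sum. So the constant term of $\Theta$ is $1-b^1+b^2-b^3+\dim K$. The number of terms of $\Theta$ with $c(c+\la)\leqslant0$ is $\iota$. By \eqref{mellin} and Proposition \ref{spec}(2),
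\[
\Ind(P_4)=1-b^1+b^2-b^3+\dim K-\iota+\begin{cases}0&\text{if }\la=0,\\1&\text{if }\la>0.\end{cases}
\]
By Lemma \ref{K}, $\dim K=a+k+1$ in the first case and $\dim K=a+k$ in the second.
\end{proof}

\begin{Cor}\label{mu4tf}
If $\phi$ is torsion-free, then $\mu_4=2+b^2-b^3$. Moreover $\mu_{P_4}=\zeta_3-\zeta_2-2\zeta_0$.
\end{Cor}

\begin{proof}
Here $a=b^1$ and $k=\iota=0$, which gives the first claim. For the second, the identities $\curl\nabla f=0$, $\dv\curl=0$ and $\curl^2-\nabla\dv=\Delta_1$ of \cite[\S5]{Br} show that $\D^2=\Delta_0\oplus\Delta_1$. Also $K$ consists of the parallel pairs, so $K=\ker\D$. Now take the Mellin transform of \eqref{theta}.
\end{proof}

\section{Independence of the inner product, and arbitrary torsion}\label{indep}

We treat both functionals together. For $p=2$ put $P=P_3$ and $F=\Lambda^2_7$. For $p=3$ put $P=P_4$ and $F=\Lambda^3_1\oplus\Lambda^3_7$. The principal symbol $\mathsf p$ of $P$ is that of $\dd^*I\dd$ or $\dd^*J\dd$, and so is defined for any \G\ $3$-form.

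\begin{Lem}\label{symbol}
For a unit covector $\xi$, let $L_\xi$ be the orthogonal complement of $\xi\wedge\Lambda^{p-1}+F$ in $\Lambda^p$. Then
\[
\Lambda^p=(\xi\wedge\Lambda^{p-1})\oplus F\oplus L_\xi .
\]
Moreover $\mathsf p(\xi)=-1$ on $L_\xi$, $\mathsf p(\xi)\geqslant0$ on $L_\xi^\perp$, and $\ker\mathsf p(\xi)=\xi\wedge\Lambda^{p-1}+\Lambda^p_7$.
\end{Lem}

\begin{proof}
Since \G\ is transitive on $S^6$, we may work on the flat torus $\R^7/2\pi\Z^7$ with $\xi=\dd x^1$. For a constant form $v$, the form $\hat v=\cos(x^1)v$ satisfies $\Delta\hat v=\hat v$ and $P\hat v=\cos(x^1)\mathsf p(\xi)v$.

If $v\in\xi\wedge\Lambda^{p-1}$, then $\hat v$ is closed. Closed sections of $F$ are harmonic, as seen in the proofs of Theorem \ref{mu3} and Corollary \ref{mu4tf}. So the sum is direct. If $v\in L_\xi$, then $\hat v$ is coexact and of type $14$ or $27$, so $P\hat v=-\hat v$. If $v\in\xi\wedge\Lambda^{p-1}+\Lambda^p_7$, then $P\hat v=0$. Finally, for $p=3$ one has $g(\mathsf p(\xi)\phi,\phi)=|\xi\wedge\phi|^2>0$, because $\xi\wedge\phi$ has type $7$.
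\end{proof}

The $L^2$ inner product defined by any fibre metric on $\Lambda^p$ and any volume form can be written $\langle\cdot,W\cdot\rangle$, where $W$ is a smooth, symmetric, positive definite endomorphism of $\Lambda^p$. In this inner product the form $\langle P\cdot,\cdot\rangle$ is represented by $W^{-1}P$.

\begin{Thm}\label{inertia}
Suppose that $\phi$ is torsion-free if $p=2$, and satisfies \eqref{np} if $p=3$. Then for every such $W$, the index $\Ind(W^{-1}P)$ exists and equals $\Ind(P)$.
\end{Thm}

\begin{proof}
The operator $G=\dd\dd^*+\pi_7\Delta\pi_7$ is non-negative and takes values in $\dd\Om^{p-1}+\Om^p_7$. So $PG=0$, and $GP=0$ by taking adjoints. Define
\[
A_W=W^{-1}P+GW .
\]
The two summands are self-adjoint for $\langle\cdot,W\cdot\rangle$, the second is non-negative, and their product in either order is zero. Hence they have orthogonal images, and so do their principal symbols.

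By Lemma \ref{symbol}, the principal symbol of $G$ has image $\ker\mathsf p(\xi)$. If the symbol of $A_W$ annihilates $v$, then each summand does so. Thus $v\in\ker\mathsf p(\xi)$ and $Wv\perp\ker\mathsf p(\xi)$, whence $v=0$. So $A_W$ is elliptic.

The summands can be diagonalised simultaneously on each eigenspace of $A_W$, and on a joint eigenform at most one of them is non-zero. Therefore $W^{-1}P$ has a complete system of smooth eigenforms, and its negative spectrum is that of $A_W$. Elliptic theory also gives a decomposition
\[
\Om^p=\ker A_W\oplus W^{-1}P\Om^p\oplus G\Om^p ,
\]
orthogonal for $\langle\cdot,W\cdot\rangle$. The complement of the middle summand is $\ker P$. Hence $\ker A_W\cong\ker P/G\Om^p$, and its dimension does not depend on $W$. Now apply Proposition \ref{flow} to $A_{W_u}$ with $W_u=(1-u)\operatorname{Id}+uW$.
\end{proof}

\begin{Rk}
The theorem fails for non-local inner products. In the torsion-free case, take $W=\exp(y\Delta^{-7/2})$ with $y\in\R$, where $\Delta^{-7/2}$ is defined to be zero on harmonic forms. This inner product is equivalent to the usual one, but
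\[
\mu_{W^{-1}P}(s)=\mu_P(s)+ys\,\mu_P(s+\tfrac72)+O(s^2).
\]
By Weyl's law and the formulae for $\mu_P$, its residue at $\frac72$ is a positive multiple of $21-14+1$ or of $35-21-2$. So every real number occurs as $\Ind(W^{-1}P)$ for some $y$.
\end{Rk}

For arbitrary \G-structures we use that the fractional part of $\Ind$ depends only on the symbol; for manifolds, see \cite{G2,SS}. For a self-adjoint elliptic operator $A$, let $E_-(A)$ denote the bundle over the unit cosphere bundle spanned by the negative eigenvectors of the principal symbol.

\begin{Lem}\label{frac}
Let $A$ and $A'$ be self-adjoint elliptic differential operators of order $2$ on bundles $E$ and $E'$ over $M$. Suppose there is an isomorphism $S\colon E_-(A)\to E_-(A')$ with $S(-\xi)=S(\xi)$. Then $\Ind(A)-\Ind(A')\in\Z$.
\end{Lem}

\begin{proof}
Replace the operators by $A\oplus\nabla^*\nabla$ and $\nabla^*\nabla\oplus A'$ on $E\oplus E'$. This does not change the indices. On the unit cosphere bundle, linear interpolation joins each symbol to the orthogonal involution which is $-1$ precisely on its negative bundle. These two involutions are joined by those with negative bundles
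\[
\{(v\cos u,Sv\sin u)\mid v\in E_-(A)\},\qquad0\leqslant u\leqslant\tfrac\pi2 .
\]
So the two symbols are joined by a path of invertible, symmetric endomorphisms which are even in $\xi$.

By the Weierstrass theorem, a partition of unity and averaging, we may replace this path by a piecewise linear one with the same properties and endpoints, whose vertices are polynomial in $\xi$. Multiplying terms by powers of $|\xi|^2$ makes all the vertices homogeneous of a common degree $2l$, with $l$ odd. Choose self-adjoint differential operators with these principal symbols, taking $A^l$ and $(A')^l$ at the two ends. Proposition \ref{flow} applies to each segment, so $\Ind(A^l)-\Ind((A')^l)\in\Z$. Finally $\mu_{A^l}(s)=\mu_A(ls)$, and likewise for $A'$.
\end{proof}

\begin{Thm}\label{integral}
For any \G\ $3$-form $\phi$ on $M$, let $\mathcal E_\phi$ be $\Delta+2\dd^*I\dd$ if $p=2$, and $\Delta+2\dd^*J\dd$ if $p=3$. Then $\Ind(\mathcal E_\phi)\in\Z$. It equals $\mu_{p+1}$ when $\phi$ is torsion-free. The spectral flow of $\mathcal E_\phi$ vanishes along any smooth path of \G\ $3$-forms with torsion-free endpoints.
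\end{Thm}

\begin{proof}
By Lemma \ref{symbol}, $\mathcal E_\phi$ is elliptic, with negative bundle $L$. Take $A=\mathcal E_\phi\oplus(-\nabla^*\nabla-1)$ on $\Lambda^p\oplus F$, and $A'=\dd\dd^*-\dd^*\dd$ on $\Lambda^p$. Their negative bundles are $L_\xi\oplus F$ and $\ker(\xi\hk\cdot)$. The map
\[
S(v,w)=\xi\hk\big(\xi\wedge(v+w)\big)
\]
is even in $\xi$, and is an isomorphism between them by Lemma \ref{symbol}. Now $\Ind(-\nabla^*\nabla-1)=0$ by Lemma \ref{parity} and \eqref{mellin}, while $\Ind(A')\in\Z$ by \eqref{coexact} and \eqref{zeta0}. Lemma \ref{frac} gives $\Ind(\mathcal E_\phi)\in\Z$.

If $\phi$ is torsion-free, then $\mathcal E_\phi=\Delta+2P$ equals $P$ on the negative eigenspaces of $P$ and is non-negative on their orthogonal complement, as observed in \cite{M}. So $\Ind(\mathcal E_\phi)=\mu_{p+1}$. The last claim follows from Proposition \ref{flow} and Theorem \ref{A}.
\end{proof}

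\section{Numerical values of $\mu_3$ and $\mu_4$ on explicit examples}

\begin{Ex}[Joyce orbifolds]
On $\Gamma\backslash\mathbb T^7$, the number $b^p$ is the average of $\tr\Lambda^pA$ over the linear parts $A$ of the elements of $\Gamma$. By Theorem \ref{A}, $-\mu_3$ and $-\mu_4$ are the averages of
\[
\tr\Lambda^2A-2\tr A+1\qquad\text{and}\qquad\tr\Lambda^3A-\tr\Lambda^2A-2 .
\]
By Newton's identities these are the functions $\Tr^{\mathrm{SU}(3)}_8$ and $\Tr^{\mathrm{SU}(3)}_{12}$ of \cite{M}. This recovers Mayther's formulae.
\end{Ex}

\begin{Ex}[Resolutions]
In the table, $M_1$, $M_2$ and $M_3$ are the flat orbifolds of \cite[\S8]{M}, $Y$ is a closed manifold with holonomy $\mathrm{SU}(3)$, and $\widetilde M_3$ is the resolution of $M_3$ constructed in \cite{J1}.
\[
\begin{array}{c|c|c|c}
 &(b^1,b^2,b^3)&\mu_3&\mu_4\\\hline
\mathbb T^7&(7,21,35)&-8&-12\\
M_1&(3,9,19)&-4&-8\\
M_2&(1,3,11)&-2&-6\\
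M_3&(0,0,7)&-1&-5\\\hline
\mathbb T^3\times K3&(3,25,67)&-20&-40\\
S^1\times Y&(1,\ h^{1,1},\ h^{1,1}+2h^{2,1}+2)&1-h^{1,1}&-2h^{2,1}\\
\widetilde M_3&(0,12,43)&-13&-29
\end{array}
\]
The first four rows agree with \cite{M}. The last row shows that the invariants of a Joyce manifold need not tend to those of the orbifold as the resolution shrinks.
\end{Ex}

\begin{Rk}
Scaduto \cite{Sc} showed that two simply connected Joyce manifolds with $(b^2,b^3)=(2,10)$ have different $\nu$-invariants, and hence different $\bar\nu$-invariants. Both have $(\mu_3,\mu_4)=(-3,-6)$. Likewise, \cite{CGN} uses $\bar\nu$ to separate components of the moduli space of a $2$-connected manifold with $b^3=109$. On every component $(\mu_3,\mu_4)=(-1,-107)$. Together with the examples in \cite{M}, this shows that neither of $\bar\nu$ and $(\mu_3,\mu_4)$ determines the other.
\end{Rk}

\begin{Ex}[The round sphere]\label{sphere}
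Let $\phi$ be nearly parallel and induce the unit round metric on $S^7$, so that $\la=4$ by \eqref{nabla}. The associated $\mathrm{Spin}(7)$-structure on the cone $\R^8\setminus\{0\}$ is parallel \cite{Baer}, hence constant. So $a=\dim\mathrm{Spin}(7)=21$. The solutions of $\Delta f=7f$ are the linear functions, so $k=8$.

The least eigenvalue of $\Delta$ on coexact $3$-forms is $16$, with multiplicity $70$ \cite{IT}. A reflection of $S^7$ anticommutes with $C$. Hence $V_c=0$ for $|c|<4$ and $\dim V_{-4}=35$. For $f$ in the $35$-dimensional space of harmonic quadratic forms, $\Delta f=16f$, and so
\[
\D(2f,\nabla f)=-4\,(2f,\nabla f).
\]
By Lemma \ref{K}, $T$ is injective on these pairs. Therefore $TU_{-4}=V_{-4}$, and $N_{-4}=0$ by Proposition \ref{spec}. Thus $\iota=0$ and
\[
\mu_4=2+21+8=31 .
\]
\end{Ex}

\begin{Cor}\label{rigid}
Let $\phi$ be a nearly parallel \G-structure on a closed, connected $7$-manifold. Either the metric is that of a round sphere and $\mu_4=31$, or $\mu_4\leqslant2+b^2-b^3+a\leqslant23+b^2-b^3$.
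\end{Cor}

\begin{proof}
The round case is Example \ref{sphere}. By Obata's theorem \cite{O}, a closed manifold carrying a non-zero solution of $\nabla^2f=-\frac{\la^2}{16}fg$ is a round sphere. In every other case, therefore, $k=0$ by \eqref{lich}. Since $b^1=0$ and $\iota\geqslant0$, Theorem \ref{mu4} gives the first inequality. A vector field $X$ preserving $\phi$ is Killing, so it is determined by $X$ and $\nabla X$ at one point, and $\nabla X\in\mathfrak g_2$ wherever $X$ vanishes. Hence $a\leqslant7+14$.
\end{proof}

\begin{Ex}[The squashed sphere]
The squashed nearly parallel structure on $S^7$ has automorphism algebra $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$, of dimension $13$ \cite{FKMS}. So $\mu_4\leqslant15$, compared with $31$ for the round structure on the same manifold.
\end{Ex}

\end{document}
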